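\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Stationary Multi-Axisymmetric Black Holes]{A Short Existence Proof for
Stationary Multi-Axisymmetric Vacuum Black Holes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Kakkat, Khuri, Rainone, and Weinstein on the existence and uniqueness of harmonic maps $\R^3\setminus\Gamma\to SL(n+1,\R)/SO(n+1)$ with prescribed rod data, and on the $(n+3)$-dimensional vacuum spacetimes which they generate. A mean value argument shows that the tension of an approximate solution need only be controlled near infinity. Elsewhere it is enough that the map lie locally within bounded distance of a harmonic map, and one formula produces such a map for all rod data. No energy estimates are used, either for existence or for the absence of conical singularities on the two unbounded axes.
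\end{abstract}
\maketitle

\section{Introduction}

Vacuum spacetimes of dimension $n+3$ with symmetry $\R\times U(1)^n$ are governed by an axisymmetric harmonic map from $\R^3$ to $SL(n+1,\R)/SO(n+1)$, which blows up on a subset $\Gamma$ of the $z$-axis. The problem of prescribing this blow-up was solved by Weinstein for $n=1$, see \cite{W} and the references there, and by Khuri, Weinstein, and Yamada \cite{KWY1,KWY2} for $n=2$. The general case is the first main theorem of Kakkat, Khuri, Rainone, and Weinstein \cite[Theorem 1]{KKRW}. Our aim is to give a simpler proof of all three parts of that theorem. The topological results of \cite{KKRW} are a separate matter and will not be discussed.

These proofs begin by building a model map, an approximate solution whose tension is bounded up to $\Gamma$ and decays at infinity. Approximate solutions with controlled tension also underlie the later work on gravitational instantons \cite{KL1,KL2,LS} and on multiple black holes \cite{HKWX1,HKWX2}. In \cite{KKRW} the construction proceeds rod by rod. Local solutions are joined along curves of matrices, which must be chosen so that the singular terms in the tension drop out. Dirichlet problems are then solved on an exhaustion, and compactness is derived from energy estimates in horocyclic coordinates. For these estimates and for the passage to the spacetime, \cite{KKRW} refers to the 5-dimensional case, where conical singularities on the unbounded axes are excluded through estimates for a renormalized energy \cite[Section 6]{KWY2}.

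We keep the exhaustion, the barrier at infinity, and the uniqueness argument of \cite{W}, and make three changes. The main one is that the tension is not estimated in the bounded region. If a map is locally within bounded distance of harmonic maps, then its distance to any harmonic map satisfies the sub-mean value inequality up to an additive constant, and a large multiple of a strictly superharmonic barrier absorbs this constant. Since bounded distance just means uniform equivalence of quadratic forms, a suitable map can be written down at once. Secondly, compactness is obtained by comparing a harmonic map with its mirror image. Thirdly, the asymptotics of the spacetime, including the cone angles of the unbounded axes, are obtained by comparing the map with its dilates. All three steps rest on convexity of the distance function in the target. The only existence theorem quoted is the classical one for smooth boundary values on a bounded domain.

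Several of the ideas have precedents. Singularities are prescribed by bounded distance to local solutions in \cite{W}, and in the notion of tameness of Li and Sun \cite{LS}. Existence theorems for harmonic maps under coarse hypotheses were proved by Benoist and Hulin \cite{BH}, who average over a sphere about a point of maximal distance, and by Riestenberg and Smillie \cite{RS}. Their hypotheses, quasi-isometry and stability, are different from the one used here. Formula \eqref{F0} is patterned on the Hessian of Guillemin's potential for toric K\"ahler metrics \cite{Gu}.

Section \ref{background} fixes the definitions and states the results. The approximate solution is given in Section \ref{model}, and the harmonic map is produced in Section \ref{existence}. Sections \ref{infinity} and \ref{doc} treat the asymptotics and the global structure of the spacetime.

\section{Background and Main Results}\label{background}

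Let $n\geq1$. We use cylindrical coordinates $\rho,z$ on $\R^3$, with $\rho=r\sin\theta$ and $z=r\cos\theta$, and set $r_a=\sqrt{\rho^2+(z-a)^2}$. Identify $\X=SL(n+1,\R)/SO(n+1)$ with the positive definite symmetric matrices of determinant one. Each of these is uniquely expressed as a quadratic form
\begin{equation}\label{form}
\Phi[\xi_0,\xi]=f^{-1}(\xi_0-\omega\cdot\xi)^2+\xi^tF\xi,\qquad(\xi_0,\xi)\in\R\times\R^n,
\end{equation}
where $F=(f_{ij})$ is positive definite, $f=\det F$, and $\omega\in\R^n$. We write $\Phi=(F,\omega)$. With the metric
\begin{equation}\label{target}
\Tr\big[(\Phi^{-1}d\Phi)^2\big]=\big[\Tr(F^{-1}dF)\big]^2+\Tr\big[(F^{-1}dF)^2\big]+2f^{-1}d\omega^tF^{-1}d\omega,
\end{equation}
$\X$ is complete, simply connected, and nonpositively curved. The congruences $\Phi\mapsto h^t\Phi h$ with $\det h=\pm1$ are isometries. They include the translations of $\omega$, and the changes of basis in $\R^n$ of determinant $\pm1$. The squared distance $d(\Phi,\Psi)^2$ is the sum of the squared logarithms of the eigenvalues of $\Psi^{-1}\Phi$. Hence two maps are at bounded distance if and only if $C^{-1}\Psi\leq\Phi\leq C\Psi$ for some constant $C$, a relation denoted by $\Phi\asymp\Psi$. The tension of a map into $\X$ is
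\begin{equation}\label{tension}
\tau(\Phi)=\Delta\Phi-\nabla\Phi\cdot\Phi^{-1}\nabla\Phi,
\end{equation}
and its components in the coordinates $(F,\omega)$ are
\begin{equation}\label{components}
\tau_F=F\dv(F^{-1}\nabla F)+f^{-1}\nabla\omega\cdot\nabla\omega^t,\qquad
\tau_\omega=fF\dv(f^{-1}F^{-1}\nabla\omega).
\end{equation}

We take as known the reduction of the vacuum equations \cite{Ma,IIS}. If $\Phi$ is axisymmetric and harmonic, then the equations
\begin{equation}\label{quadrature}
d\beta=\rho f^{-1}F^{-1}(\omega_\rho\,dz-\omega_z\,d\rho),\qquad
8\,d\sigma=\rho\big(|\Phi_\rho|^2-|\Phi_z|^2\big)d\rho+2\rho\langle\Phi_\rho,\Phi_z\rangle dz
\end{equation}
determine $\beta\in\R^n$ and $\sigma\in\R$ on the half plane $\rho>0$ up to additive constants, and
\begin{equation}\label{weyl}
g=e^{2\nu}(d\rho^2+dz^2)-f^{-1}\rho^2dt^2+f_{ij}(d\phi^i+\beta^idt)(d\phi^j+\beta^jdt),\qquad e^{2\nu}=f^{-1}e^{2\sigma},
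\end{equation}
is Ricci flat. Here each $\phi^i$ has period $2\pi$.

\subsection*{Rod data}
A \emph{rod data set} is a division of the $z$-axis into finitely many closed intervals, called axis rods and horizon rods. The two semi-infinite intervals $\Gamma_+$ (north) and $\Gamma_-$ (south) are axis rods, and no two horizon rods meet. Each axis rod $\Gamma_i$ carries a primitive vector $\bv_i\in\Z^n$, its rod structure, and a potential constant $\bc_i\in\R^n$. A point shared by two axis rods is a corner, and there the two potential constants agree. The data are \emph{admissible} if the two rod structures at each corner are part of a basis of $\Z^n$, and the horizon rods are \emph{nondegenerate} if they have positive length. Let $\Gamma=\bigcup_i\Gamma_i$.

According as $\Gamma_i$ is $[a,\infty)$, $(-\infty,b]$, or $[a,b]$, let $\ell_i$ be the function
\[
r_a-(z-a),\qquad r_b+(z-b),\qquad\text{or}\qquad\rho^{-2}\big(r_a-(z-a)\big)\big(r_b+(z-b)\big).
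\]
Then $\log\ell_i$ is harmonic on $\R^3\setminus\Gamma_i$, $\ell_i\to0$ at $\Gamma_i$, and $\ell_i\asymp\rho^2$ near interior points of $\Gamma_i$. Given $p\in\Gamma$, complete the one or two rod structures at $p$ to a basis of $\R^n$ by vectors $\bu_k$, and define
\begin{equation}\label{local}
\Phi_p=(F_p,\bc_p),\qquad F_p^{-1}=\sum_{\Gamma_i\ni p}\frac{\bv_i\bv_i^t}{\ell_i}+\sum_k\bu_k\bu_k^t,
\end{equation}
where $\bc_p$ is the potential constant at $p$. In this basis $F_p$ is diagonal with entries $\ell_i$ and $1$, so $\Phi_p$ is harmonic by \eqref{components}.

A map $\Phi=(F,\omega)$ \emph{corresponds} to the rod data set if $\Phi\asymp\Phi_p$ near each $p\in\Gamma$. This implies the customary boundary conditions. Indeed, minimizing \eqref{form} over $\xi_0$, and then taking $\xi_0=\bc_p\cdot\xi$, we find near $p$ that
\begin{equation}\label{boundary}
F\asymp F_p,\qquad f\asymp\prod_{\Gamma_i\ni p}\ell_i,\qquad|\omega-\bc_p|^2\leq Cf.
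\end{equation}
Thus on the interior of $\Gamma_i$ the form $F$ degenerates exactly in the direction $\bv_i$, and $\omega=\bc_i$.

\subsection*{The asymptotic end}
Fix a basis $\be_1,\dots,\be_n$ of $\R^n$ of determinant $\pm1$, and a form $F_\infty=\diag(\lambda_1,\dots,\lambda_n)$ in this basis, as follows. Here $\alpha>0$ is a constant.
\begin{enumerate}[(I)]
\item If $\bv_+\neq\pm\bv_-$, then $\be_1=\alpha\bv_+$, $\be_2=\alpha\bv_-$, and $F_\infty=\diag(r-z,r+z,1,\dots,1)$.
\item If $\bv_+=\pm\bv_-$, then $\be_1=\alpha\bv_+$ and $F_\infty=\diag(\rho^2,1,\dots,1)$.
\end{enumerate}
The remaining $\be_k$ may be any vectors whose real span is that of a complement to $\Z^n\cap\operatorname{span}_\R\{\bv_+,\bv_-\}$ in $\Z^n$. Note that $\det F_\infty=\rho^2$. Let $g_\infty$ be the metric \eqref{weyl} generated by the harmonic map $\Phi_\infty=(F_\infty,0)$, with $\beta=0$ and with $e^{-2\nu}=2\alpha^2r$ in case (I) and $e^{-2\nu}=\alpha^2$ in case (II). This is the flat metric on $(\R^{4,1}/\Z_l)\times T^{n-2}$ for some $l\geq1$, or on $\R^{3,1}\times T^{n-1}$, respectively. Up to a dilation of $\R^3$, the ends used in \cite{KKRW} are of this form.

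\subsection*{Regularity}
Let $p$ be a point of the $z$-axis lying on $m\in\{1,2\}$ rods, of either kind. If $m=1$ put $(x_1,x_2)=(\rho,z)$. If $m=2$ and $p$ has height $a$, put $x_1^2=r_a-(z-a)$ and $x_2^2=r_a+(z-a)$. Then $\rho=x_1\cdots x_m$, the rods through $p$ are $\{x_\mu=0\}$ for $\mu\leq m$, and
\begin{equation}\label{EG}
g=E(dx_1^2+dx_2^2)+G,
\end{equation}
where $G$ is the Gram matrix of the Killing fields $\partial_t,\partial_{\phi^i}$, with $\det G=-\rho^2$. We identify vectors in $\R^n$ with rotational Killing fields. For a rod with associated Killing field $k$, which is $\bv_i$ in the case of $\Gamma_i$, set
\begin{equation}\label{q}
q=\lim_{\rho\to0}\frac{G(k,k)}{\rho^2e^{2\nu}}.
\end{equation}
An axis rod has \emph{no conical singularity} if $q=1$ along it.

The degree of smoothness and the rate of decay are not specified in \cite{KKRW}, and we use the following meanings. The metric coefficients are \emph{sufficiently smooth across} $\Gamma$ if, near each $p\in\Gamma$, $\log E$ and $G$ extend to smooth functions of $(x_1,x_2)$ which are even in $x_1,\dots,x_m$. A solution is \emph{constructed from} $\Phi$ if it is a metric \eqref{weyl} which extends, as a smooth Lorentzian metric, to the axes and horizons in the usual Cartesian and Kruskal charts; these are recalled in Section \ref{doc}. It is \emph{asymptotically (locally) Kaluza-Klein} if the components of $g-g_\infty$, in the orthonormal frame of $g_\infty$ directed along $\partial_t,\partial_\rho,\partial_z,\be_1,\dots,\be_n$, tend to zero uniformly as $r\to\infty$. As in \cite{KKRW}, it is \emph{well-behaved} if $\partial_t$ is complete, and the domain of outer communication is globally hyperbolic and contains a connected acausal spacelike hypersurface, asymptotic to $\{t=0\}$ and bounded by a compact cross section of the horizon.

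\begin{definition}
A smooth map $\Phi_0\colon\R^3\setminus\Gamma\to\X$ is a \emph{model map} if $|\tau(\Phi_0)|$ is bounded, and $|\tau(\Phi_0)|\leq-\Delta w$ for some positive $w\in C^2(\R^3)$ tending to zero at infinity. Two maps are \emph{asymptotic} if their distance is bounded and tends to zero at infinity.
\end{definition}

\begin{mainTheorem}[Kakkat--Khuri--Rainone--Weinstein]\label{main}
Let an admissible rod data set with nondegenerate horizon rods be given.
\begin{enumerate}[(a)]
\item There is a model map $\Phi_0$ corresponding to the rod data set.
\item Exactly one harmonic map $\Phi\colon\R^3\setminus\Gamma\to\X$ is asymptotic to $\Phi_0$.
\item A well-behaved asymptotically (locally) Kaluza-Klein vacuum solution with symmetry $\R\times U(1)^n$ can be constructed from $\Phi$ if and only if the metric coefficients are sufficiently smooth across $\Gamma$ and no bounded axis rod has a conical singularity.
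\end{enumerate}
\end{mainTheorem}

Cone angles in (c) refer to the normalization of $\sigma$ at infinity given by Lemma \ref{decay}. Part (b) will be proved for every model map, and in fact for the following larger class.

\begin{definition}\label{coarse}
A smooth map $\Psi\colon\R^3\setminus\Gamma\to\X$ is a \emph{coarse model map} if
\begin{enumerate}[(i)]
\item each point of $\Gamma$ has a neighborhood $B$ such that, on $B\setminus\Gamma$, $\Psi$ is at bounded distance from some smooth map of bounded tension, and
\item $|\tau(\Psi)|\leq-\Delta w$ outside a compact subset of $\R^3$, for some positive superharmonic $w\in C^2(\R^3)$ tending to zero at infinity.
\end{enumerate}
\end{definition}

\begin{mainTheorem}\label{general}
Every coarse model map $\Psi$ is asymptotic to exactly one harmonic map $\Phi\colon\R^3\setminus\Gamma\to\X$. Moreover, $d(\Phi,\Psi)\leq C\big(w+(1+r^2)^{-1/2}\big)$.
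\end{mainTheorem}

\section{The Coarse Model Map}\label{model}

Let $0\leq\chi\leq1$ be a smooth radial function of compact support, equal to $1$ on an open ball about the origin which contains the endpoints of all rods. As in \cite{W}, choose a smooth axisymmetric $\omega_0\colon\R^3\to\R^n$ which equals $\bc_i$ near each $\Gamma_i$, and which for large $r$ is a function of $\theta$ alone. This is possible because the potential constants agree along each component of $\Gamma$, and distinct components are a positive distance apart. Define $\Psi=(F_0,\omega_0)$ by
\begin{equation}\label{F0}
F_0^{-1}=\chi\Big(I+\sum_i\frac{\bv_i\bv_i^t}{\ell_i}\Big)+(1-\chi)F_\infty^{-1}.
\end{equation}

\begin{lemma}\label{modellemma}
The map $\Psi$ corresponds to the rod data set. It is a coarse model map, with $w=(1+r^2)^{-\gamma/2}$ for any $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
Near $p\in\Gamma$, the form $I+\sum_i\ell_i^{-1}\bv_i\bv_i^t$ differs from $F_p^{-1}$ by a bounded amount, and both are bounded below by a positive multiple of $I$. They are therefore uniformly equivalent. If $p$ is in the support of $1-\chi$, then it is an interior point of $\Gamma_\pm$ near which $r\mp z\asymp\rho^2\asymp\ell_\pm$, so that $F_\infty^{-1}\asymp F_p^{-1}$ as well. Hence $F_0\asymp F_p$ near $p$. Since $\omega_0=\bc_p$ there, \eqref{form} gives $\Psi\asymp\Phi_p$. This proves the first assertion, and also (i) because $\Phi_p$ is harmonic.

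For large $r$ we have $\Psi=(F_\infty,\omega_0(\theta))$, which is harmonic in cones about the two half axes, where $\omega_0$ is constant. Outside these cones $f\asymp r^2$, $\lambda_k^{-1}=O(1)$, and $|\nabla\log(f\lambda_k)|=O(r^{-1})$. In the basis $\be_k$, \eqref{components} then yields $\tau_F=O(r^{-4})$ and $\tau_\omega=O(r^{-2})$, so $|\tau(\Psi)|=O(r^{-3})$ by \eqref{target}. On the other hand
\[
-\Delta w=\gamma\big(3+(1-\gamma)r^2\big)(1+r^2)^{-2-\gamma/2}
\]
is positive and of order $r^{-2-\gamma}$. This gives (ii).
\end{proof}

\section{Distance Estimates and Existence}\label{existence}

Besides interior estimates for linear elliptic equations, we need three classical facts.
\begin{enumerate}[(A)]
\item \cite{Ham,HKW} If $\Omega\subset\R^3$ is a bounded smooth domain, then every smooth map $\overline\Omega\to\X$ agrees on $\partial\Omega$ with a harmonic map which is smooth in $\Omega$ and continuous on $\overline\Omega$.
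\item \cite{SY} For smooth maps into $\X$, at points where $\Phi_1\neq\Phi_2$,
\[
\Delta d(\Phi_1,\Phi_2)\geq-|\tau(\Phi_1)|-|\tau(\Phi_2)|.
\]
This is the chain rule together with convexity of $d$ on $\X\times\X$. In particular, the distance between two harmonic maps is subharmonic.
\item \cite[Theorem 5.2.1]{AG} If $B\subset\R^3$ is open, a bounded subharmonic function on $B\setminus\{\rho=0\}$ has a subharmonic extension to $B$, since a line is a polar set.
\end{enumerate}

The next lemma is a case of Cheng's gradient estimate \cite{Ch}, which serves the same purpose in \cite{BH}. We prove it by the reflection argument for Poisson's equation in \cite[Section 3.4]{GT}.

\begin{lemma}\label{interior}
Harmonic maps from the unit ball into a fixed compact subset of $\X$ have uniformly bounded derivatives of each order on any smaller concentric ball.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is harmonic on the closed unit ball, with image of diameter $D$. The function $d\big(\Phi(y_1,y_2,y_3),\Phi(y_1,y_2,-y_3)\big)$ is subharmonic by (B), is at most $D$, and vanishes for $y_3=0$. So it lies below the harmonic function $D(y_1^2+y_2^2+3y_3-2y_3^2)$ on the boundary of the upper half ball, and hence inside. Approaching the origin along the $y_3$-axis gives $|\partial_3\Phi(0)|\leq3D/2$. After rotating, translating, and scaling, this bounds $\nabla\Phi$ in the interior. Then $\Delta\Phi$ is bounded by \eqref{tension}, and the linear $C^{1,\alpha}$ and Schauder estimates bound the higher derivatives.
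\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $W=w+(1+r^2)^{-1/2}$. Then $\Delta W<0$ everywhere, and $\Delta W<-|\tau(\Psi)|$ outside a closed ball $K$. Condition (i) holds trivially at points not on $\Gamma$. By compactness of $K$ there are therefore constants $\delta\in(0,1)$ and $L>0$, and for each $x\in K$ a smooth map $\Psi_x$ on $B_{2\delta}(x)\setminus\Gamma$, such that
\[
d(\Psi,\Psi_x)\leq L,\qquad|\tau(\Psi_x)|\leq L.
\]
Let $M_x$ denote the mean of a function over the sphere $\partial B_\delta(x)$. The function $W(x)-M_xW$ is continuous and positive, so we may fix $A\geq1$ with
\begin{equation}\label{gap}
A\big(W(x)-M_xW\big)>3L\qquad\text{for }x\in K.
\end{equation}

Let $\Omega\Subset\R^3\setminus\Gamma$ be a smooth domain, and let $\Phi_\Omega$ be the harmonic map given by (A) with boundary values $\Psi$. Set $u=d(\Phi_\Omega,\Psi)$ in $\Omega$ and $u=0$ elsewhere. We claim that
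\begin{equation}\label{mean}
u(x)\leq M_xu+3L\qquad\text{for }x\in K.
\end{equation}
On $B_{2\delta}(x)$ define $\tilde u=\max\{d(\Phi_\Omega,\Psi_x),L\}$ in $\Omega$, and $\tilde u=L$ elsewhere. This function is continuous, and $|u-\tilde u|\leq L$ by the triangle inequality. Furthermore, $\tilde u(y)+\frac L6|y-x|^2$ is subharmonic. Indeed, the sub-mean value inequality on small spheres follows from (B) at points where $\tilde u>L$, and from $\tilde u\geq L$ at points where $\tilde u=L$. Thus $\tilde u(x)\leq M_x\tilde u+L$, which gives \eqref{mean}.

Now suppose that $u-AW$ is positive somewhere. It then attains its maximum over $\R^3$ at a point $x\in\Omega$ with $u(x)>0$. If $x\notin K$, then $\Delta(u-AW)>0$ at $x$ by (B). If $x\in K$, then $(u-AW)(x)<M_x(u-AW)$ by \eqref{gap} and \eqref{mean}. Neither can occur at a maximum. Hence
\begin{equation}\label{apriori}
d(\Phi_\Omega,\Psi)\leq AW,
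\end{equation}
with $A$ independent of $\Omega$. Let $\Omega$ run through an exhaustion of $\R^3\setminus\Gamma$. By \eqref{apriori} and Lemma \ref{interior}, a subsequence of the $\Phi_\Omega$ converges smoothly on compact sets to a harmonic map $\Phi$ with $d(\Phi,\Psi)\leq AW$.

If $\Phi'$ is another harmonic map asymptotic to $\Psi$, then $d(\Phi,\Phi')$ is bounded, subharmonic off the axis, and tends to zero at infinity. It vanishes by (C) and the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a) and (b)]
Apply Theorem \ref{general} to the map $\Psi$ of Lemma \ref{modellemma}. The resulting harmonic map $\Phi$ is axisymmetric by uniqueness, and
\begin{equation}\label{rate}
d(\Phi,\Psi)\leq C_\gamma(1+r)^{-\gamma}\qquad\text{for every }\gamma\in(0,1).
\end{equation}
In particular $\Phi$ corresponds to the rod data set. Its tension is zero, so $\Phi_0=\Phi$ is a model map, and (a) is proved. Every model map is a coarse model map, so (b) is a special case of Theorem \ref{general}.
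\end{proof}

\begin{remark}
Let $\Phi_0$ be any model map which corresponds to the rod data set, and whose distance to $(F_\infty,\omega_0)$ tends to zero at infinity. Covering a large ball by finitely many neighborhoods shows that $\Phi_0$ is asymptotic to $\Psi$. All such model maps therefore lead to the same harmonic map $\Phi$.
\end{remark}

\section{Asymptotics of the Spacetime Metric}\label{infinity}

From now on $\Phi=(F,\omega)$ is the harmonic map just constructed. The following estimate is uniform up to the axis, although no regularity across $\Gamma$ is assumed.

\begin{lemma}\label{decay}
The constants of integration in \eqref{quadrature} can be chosen so that, for every $\gamma\in(0,1)$, the components of $g-g_\infty$ in the orthonormal frame of $g_\infty$ are $O(r^{-\gamma})$ as $r\to\infty$, uniformly in $0<\theta<\pi$.
\end{lemma}

\begin{proof}
Work in the basis $\be_k$, and write $\epsilon=r^{-\gamma}$, $U=r\partial_r$, and $V=\sin\theta\,\partial_\theta$. After translating $\omega$ we may assume that $\bc_+=0$. Then $d(\Psi,\Phi_\infty)=O(r^{-1})$ for $\theta\leq5\pi/6$ by \eqref{target}, where $\Phi_\infty=\diag(\rho^{-2},\lambda_1,\dots,\lambda_n)$. In this region \eqref{rate} gives
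\[
H:=\Phi_\infty^{-1/2}\Phi\,\Phi_\infty^{-1/2}=I+O(\epsilon).
\]
Observe that $\rho\nabla\log\Phi_\infty$, $U\log\Phi_\infty$, and $V\log\Phi_\infty$ are bounded. We claim that
\begin{equation}\label{UV}
UH=O(\epsilon),\qquad VH=O(\epsilon)\qquad\text{for }\theta\leq\pi/2.
\end{equation}

Given $x$ with $\theta\leq2\pi/3$, rescale $B_{\rho/2}(x)$ to unit size, and apply the congruence by $\Phi_\infty(x)^{-1/2}$ to both $\Phi$ and $\Phi_\infty$. The two maps now take values in a fixed compact set. By Lemma \ref{interior} and \eqref{tension}, their difference $Z=O(\epsilon)$ satisfies $|\Delta Z|\leq C(|Z|+|\nabla Z|)$ on a smaller ball. The linear interior estimate gives $\nabla Z=O(\epsilon)$ at the center, that is,
\begin{equation}\label{rough}
\rho|\nabla H|=O(\epsilon)\qquad\text{for }\theta\leq2\pi/3.
\end{equation}
This is the bound for $VH$. For $UH$, use the fact that each diagonal entry of $\Phi_\infty$ is homogeneous. Thus $\Phi_\infty(e^sy)=D_s\Phi_\infty(y)D_s$ for a constant diagonal matrix $D_s$ of determinant one, and for $0<s<1$ the function
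\[
u_s(y):=d\big(H(e^sy),H(y)\big)=d\big(D_s^{-1}\Phi(e^sy)D_s^{-1},\Phi(y)\big)
\]
is a distance between harmonic maps. Let $x$ have $0<\theta\leq\pi/2$. On $B_{r/2}(x)$ the function $u_s$ is bounded, and so is subharmonic across the axis by (B) and (C). It is also at most $Cs\epsilon/\sin\theta$ there, by \eqref{rough}. The mean of $1/\sin\theta$ over this ball is bounded independently of $x$, and therefore $u_s(x)\leq Cs\epsilon$. Dividing by $s$ and letting $s\to0$ completes the proof of \eqref{UV}.

In polar coordinates, the equations \eqref{quadrature} become
\begin{align*}
8\,U\sigma&=\sin^2\theta\,|U\Phi|^2-|V\Phi|^2+2\cos\theta\,\langle U\Phi,V\Phi\rangle,\\
8\,V\sigma&=\cos\theta\,\big(|V\Phi|^2-\sin^2\theta\,|U\Phi|^2\big)+2\sin^2\theta\,\langle U\Phi,V\Phi\rangle,\\
\partial_\theta\beta&=-\rho f^{-1}F^{-1}U\omega,\qquad\sin\theta\,U\beta=\rho f^{-1}F^{-1}V\omega.
\end{align*}
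Insert $\Phi=\Phi_\infty^{1/2}H\Phi_\infty^{1/2}$. By \eqref{UV}, the inner products in the first two lines differ by $O(\epsilon)$ from those of $\Phi_\infty$. Also $\omega_k=-\rho\lambda_k^{1/2}H_{0k}/H_{00}$, so that $U\omega_k$ and $V\omega_k$ are $O(\epsilon\rho\lambda_k^{1/2})$, while $f\asymp\rho^2$ and $(F^{-1})^{jk}=O((\lambda_j\lambda_k)^{-1/2})$. With $\sigma_\infty$ denoting the function $\sigma$ of $g_\infty$, it follows that
\begin{equation}\label{four}
U(\sigma-\sigma_\infty),\quad V(\sigma-\sigma_\infty),\quad\lambda_j^{1/2}\partial_\theta\beta^j,\quad\lambda_j^{1/2}\sin\theta\,U\beta^j\quad\text{are all }O(\epsilon).
\end{equation}
The same argument with north and south exchanged gives \eqref{four} for $\theta\geq\pi/2$.

By the first bound in \eqref{four}, $\sigma-\sigma_\infty$ converges along each ray at the uniform rate $O(\epsilon)$. By the second, the limit does not depend on the ray, and we normalize it to be zero. Since $\lambda_j$ is nondecreasing in $r$, the fourth bound allows us to normalize $\beta$ so that $\lambda_j^{1/2}\beta^j=O(\epsilon)$ on $\theta=\pi/2$. Integrating the third bound extends this to all $\theta$, because $\lambda_j(r,\theta)\leq2\lambda_j(r,\theta')$ whenever $\theta'$ lies between $\theta$ and $\pi/2$. Together with $e^{-C\epsilon}F_\infty\leq F\leq e^{C\epsilon}F_\infty$, this controls every component of \eqref{weyl}.
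\end{proof}

\section{Regularity and the Domain of Outer Communication}\label{doc}

What remains of part (c) is a verification along standard lines, compare \cite{CC,Har,HY}, which we include in full.

Near the interior of a horizon rod $\Phi$ is smooth and even in $\rho$. By \eqref{quadrature} the same is true of $\beta$ and $\sigma$, and these take constant values $\beta_H$ and $-\log\kappa$ on the rod. The smoothness condition on $E$ and $G$ is therefore automatic there. We associate to the rod the Killing field $k=\kappa^{-1}(\partial_t-\beta_H^j\partial_{\phi^j})$. From \eqref{weyl}, $Gk=0$ and $q=-1$ on the rod.

The charts at a point $p$ of the $z$-axis are as follows. By admissibility, the Killing fields $k_1,\dots,k_m$ of the rods through $p$ extend to a basis $k_1,\dots,k_{n+1}$ for the span of $\partial_t,\partial_{\phi^i}$, in such a way that $n$ of its members form a basis of $\Z^n$. Let $\psi^1,\dots,\psi^{n+1}$ be the dual linear coordinates. For $\mu\leq m$, replace $(x_\mu,\psi^\mu)$ by
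\[
x_\mu(\cos\psi^\mu,\sin\psi^\mu)\quad\text{at an axis rod},\qquad
x_\mu(\cosh\psi^\mu,\sinh\psi^\mu)\quad\text{at a horizon rod}.
\]
In the first case the origin is added. In the second case $\psi^\mu=\kappa t$, and the boundary of the wedge is added to form a bifurcate horizon. In these charts $x_\mu^2$, $x_\mu^2d\psi^\mu$, and $dx_\mu^2\pm x_\mu^2(d\psi^\mu)^2$ are smooth, with the upper sign for axes and the lower sign for horizons. By \cite{Wh}, an invariant function is smooth in the chart exactly when it is smooth in $(x_1,x_2)$ and even in $x_1,\dots,x_m$. Since $\det G=-\rho^2$, the volume density of $g$ in the chart is a constant multiple of $E$.

\begin{proof}[Proof of Theorem \ref{main} (c)]
Suppose that a solution with the stated properties can be constructed. Its volume density and the inner products of its Killing fields are smooth invariant functions, and the former is positive. So the coefficients are sufficiently smooth. A smooth metric has cone angle $2\pi\sqrt q=2\pi$ around each axis, and the asymptotic condition forces $\sigma$ to be normalized as in Lemma \ref{decay}. Thus the two conditions are necessary.

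Conversely, assume these conditions, and normalize $g$ by Lemma \ref{decay}. It is then asymptotically (locally) Kaluza-Klein. Near an interior point of $\Gamma_i$, both $F$ and $\beta^tF\beta=G_{tt}+\rho^2/f$ are bounded, while $\bv_i^tF\bv_i\to0$ by \eqref{boundary}. The Cauchy-Schwarz inequality gives $G\bv_i=0$ on $\Gamma_i$. Hence in every chart $Gk_\mu$ vanishes on $\{x_\mu=0\}$ for $\mu\leq m$, and by evenness it is divisible by $x_\mu^2$. Consequently
\begin{equation}\label{chart}
g=E(dx_1^2+dx_2^2)+\sum_{\mu\leq m}A_\mu x_\mu^2(d\psi^\mu)^2+Q,
\end{equation}
where the $A_\mu$ are smooth, and $Q$ is a quadratic expression with smooth coefficients in the smooth forms $x_\mu^2d\psi^\mu$, $\mu\leq m$, and $d\psi^\mu$, $\mu>m$. On $\{x_\mu=0\}$ we have $A_\mu=qE$.

Next, $q$ is constant on each axis rod. To see this, at an interior point write $G=D\hat GD$ in the basis $k_\mu$, with $D=\diag(\rho,1,\dots,1)$. The matrix $\hat G$ is smooth, has constant nonzero determinant, and at $\rho=0$ is block diagonal with first entry $A_1$. The vacuum equation $R_{\rho z}=0$ reads
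\[
\nu_z=\frac\rho4\Tr\big(G^{-1}G_\rho G^{-1}G_z\big),
\]
see \cite{Har}. As $\rho\to0$ it becomes $2\nu_z=\partial_z\log A_1$, so $q=A_1e^{-2\nu}$ is constant. By Lemma \ref{decay}, $q$ tends at infinity along $\Gamma_\pm$ to its value for $g_\infty$, which is $1$. Therefore $q=1$ on the two semi-infinite rods, and by hypothesis on all the other axis rods.

We now have $A_\mu=\pm E$ on $\{x_\mu=0\}$, with signs as above, so $(A_\mu\mp E)/x_\mu^2$ is smooth. The identity
\[
E\,dx_\mu^2+A_\mu x_\mu^2(d\psi^\mu)^2=E\big(dx_\mu^2\pm x_\mu^2(d\psi^\mu)^2\big)+\frac{A_\mu\mp E}{x_\mu^2}\big(x_\mu^2d\psi^\mu\big)^2
\]
shows that \eqref{chart} is smooth in every chart. It is nondegenerate because $E>0$, and it is Lorentzian and Ricci flat by continuity.

It remains to show that the solution is well-behaved. The complement of the horizons is a product $\R\times M$, on which $\partial_t$ is complete. By \eqref{boundary} the lapse $N=\rho/\sqrt f$ is smooth and positive on $M$, and $N/x_\mu$ is smooth and positive near a horizon rod $\{x_\mu=0\}$. Also $N\to1$ at infinity. Thus $t$ is a time function. Following the normals to its level sets, while drifting slowly outward, joins any point to the asymptotic end by both future and past timelike curves. So $\R\times M$ is the domain of outer communication.

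A causal curve parameterized by $t$ projects to a curve in the half plane with speed at most $N$ in the metric $e^{2\nu}(d\rho^2+dz^2)$. This metric is complete at infinity by Lemma \ref{decay}, and near a horizon rod the speed bound gives $|dx_\mu/dt|\leq Cx_\mu$. During a bounded interval of $t$ the curve therefore stays in a compact subset of $M$, where its velocity is bounded, and so it can be extended. It follows that $t$ takes every real value on each inextendible causal curve. Hence $\R\times M$ is globally hyperbolic, and $\{t=0\}$ is a connected acausal spacelike Cauchy surface. Its boundary is the union of the bifurcation surfaces, a compact cross section of the horizon.

If a cross section of the future horizon is preferred, replace $\{t=0\}$ near each horizon by $\{N\sinh\kappa t=\eta\zeta\}$, where $\zeta$ is a smooth invariant cut-off function equal to $1$ near that horizon and $\eta>0$ is small. In the charts above this is a $C^1$-small deformation on a compact set, and so gives a spacelike graph $t=t_0$ over $M$. The graph is acausal, because the level sets of $t-t_0$ are its translates and so $t-t_0$ is again a time function.
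\end{proof}

\end{document}
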